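\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Isoc}{\mathrm{Isoc}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spf}{\mathrm{Spf}\,}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fX}{\mathfrak{X}}
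\newcommand{\ps}[1]{[\![#1]\!]}

\begin{document}

\title{Counterexamples to full faithfulness and parabolicity for convergent isocrystals without Frobenius structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An isocrystal on a smooth variety of characteristic $p$ may acquire new subobjects on a dense open subset. For isocrystals with Frobenius structure, this is controlled by the full faithfulness theorem of de Jong and Kedlaya, and by the parabolicity theorem of D'Addezio, which answers a question of Crew. Tsuzuki conjectured that full faithfulness needs no Frobenius structure, and Abe found a counterexample related to $p$-adic Liouville numbers. In this paper, we prove that both theorems fail without Frobenius structure even when the local monodromy is trivial. Full faithfulness fails whenever a divisor is removed from a smooth affine variety. Parabolicity fails on projective curves, for every split semisimple monodromy group of rank at least $2$. The minimal slope theorem fails as well.
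\end{abstract}

\section{Introduction}
This paper concerns the restriction of an isocrystal to a dense open subset, when no Frobenius structure is given.

We fix an algebraically closed field $k$ of characteristic $p>0$, and put $W=W(k)$ and $K=W[1/p]$. Let $X$ be a smooth connected variety over $k$, and $U$ a dense open subset of $X$. We write $\Isoc(X)$ for the category of convergent isocrystals on $X/K$, and $\Isoc^{\dagger}(U,X)$ for the category of isocrystals on $U/K$ overconvergent along $X\setminus U$. There are restriction functors
$$\Isoc(X)\to\Isoc^{\dagger}(U,X)\to\Isoc(U).$$
A point $u\in U(k)$ makes these categories neutral Tannakian over $K$, so that each object $M$ has a monodromy group $G(M)\subset\GL(M_u)$ (\cite[\S 2]{Cre}). The first functor is fully faithful and its essential image is closed under subobjects (\cite[Theorem 5.2.1, Proposition 5.3.1]{KedI}); hence it does not change monodromy groups. The second one may make them smaller, because the slope filtration of an $F$-isocrystal need not be overconvergent. We write $M|_U$ for the image of $M$ in $\Isoc(U)$. In the presence of Frobenius structures, one has the following results.

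\begin{thm}\label{known}
\begin{enumerate}
\item[(i)] {\rm (Full faithfulness; \cite{dJ}, \cite[Theorem 1.1]{KedF}, \cite[Theorem 4.2.1]{KedII})} The restriction functor $F\text{-}\Isoc^{\dagger}(U,X)\to F\text{-}\Isoc(U)$ is fully faithful.
\item[(ii)] {\rm (Parabolicity; \cite[Theorem 1.1.1]{DA})} Let $M$ be a semisimple overconvergent isocrystal on $U$ which has an $F^n$-structure with constant slopes for some $n\ge 1$. Then $G(M|_U)$ is a parabolic subgroup of $G(M)$.
\item[(iii)] {\rm (Minimal slope; \cite{Tsu2}, \cite[Corollary 1.1.4]{DA})} An irreducible overconvergent $F^n$-isocrystal on $U$ with constant slopes is determined up to isomorphism by the first step of its slope filtration.
\end{enumerate}
\end{thm}

Part (ii) answers a question of Crew (\cite[p. 460]{Cre}); see \cite{DA2} for a recent account. The conclusions of Parts (i) and (ii) make sense for all isocrystals, and Tsuzuki proposed the following.

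\begin{conjecture}[{Tsuzuki, \cite[Conjecture 1.2.1]{Tsu}}]\label{conjecture}
The functor $\Isoc^{\dagger}(U,X)\to\Isoc(U)$ is fully faithful.
\end{conjecture}

This conjecture is also discussed in \cite[\S 1]{KedF}, \cite[Remark 5.3.9]{KedI}, and \cite[Remarques 2.2.2]{Car}. Abe proved that it is false in this generality (\cite{Abe}). That failure is related to $p$-adic Liouville numbers (see \cite[\S 5]{Notes}), which are usually excluded by a hypothesis on the exponents of the local monodromy. The problem left open is whether such a hypothesis can replace the Frobenius structure. The strongest hypothesis of this kind is that the isocrystals extend to $X$. Under it, Conjecture \ref{conjecture} and the analogue of Crew's question take the following form.

\begin{question}\label{question}
\begin{enumerate}
\item[(i)] Is the functor $\Isoc(X)\to\Isoc(U)$ fully faithful?
\item[(ii)] Let $X$ be proper, and $M\in\Isoc(X)$ semisimple. Is $G(M|_U)$ a parabolic subgroup of $G(M)$?
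\end{enumerate}
\end{question}

To our knowledge, neither part has been answered before. Langer and Zhang recently pointed out that $\Isoc(X)\to\Isoc(U)$ need not induce a surjection of Tannaka groups (\cite[\S 3]{LZ}), but their example is an $F$-isocrystal, to which Theorem \ref{known} applies. Our main result answers both parts in the negative, for every prime $p$.

\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] Assume that $X$ is affine. Then $\Isoc(X)\to\Isoc(U)$ is fully faithful if and only if $X\setminus U$ has codimension at least $2$.
\item[(ii)] Let $G$ be a connected split semisimple group over $K$ of rank $r\ge 2$. Then there exist a smooth projective curve $X$, a dense open subset $U$, and a semisimple $M\in\Isoc(X)$ such that
$$G(M)\cong G,\qquad G(M|_U)\cong\Gm\ltimes\Ga^r.$$
In particular, $G(M|_U)$ contains no maximal torus of $G(M)$, and is not parabolic.
\end{enumerate}
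\end{thm}

Thus no condition on exponents can repair Conjecture \ref{conjecture}. We also obtain three explicit consequences. There is an isocrystal on $\mathbb{A}^1_k$ with monodromy group $\SL_2$ which becomes unipotent on $\Gm$, and it shows that de Jong's extension theorem is false for crystals without Frobenius structure (Corollary \ref{line}). For every $n\ge 3$, one can have $G(M)=\SL_n$ and $\dim G(M|_U)=3$ on a projective curve (Corollary \ref{three}). Arbitrarily many non-isomorphic irreducible isocrystals of rank $2$ on a projective curve can share one unit-root subobject over $U$ (Corollary \ref{minimal}). Part (i) of Theorem \ref{main} makes no assertion about proper $X$.

The paper is arranged as follows. In \S\S \ref{ring}, \ref{isocrystal}, we collect what we need on rings of series and on isocrystals. In \S \ref{proof1}, we prove Part (i) by applying to the trivial connection an infinite sequence of gauge transformations. Their derivatives tend to $0$ so rapidly that the connections converge, and they are chosen so that a sequence of almost horizontal sections with poles converges too. In \S \ref{proof2}, we prove Part (ii). We start from an $F$-isocrystal on a cover of a Shimura curve, and add a nilpotent term to its connection over the ordinary locus. The term is chosen to be exact at the boundary of each supersingular disc, but not globally. Hence the new isocrystal can be glued to the old one on these discs. To compute the monodromy group, we reduce to subobjects of rank one, and use the fact that invertible functions on the open unit disc are bounded.

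\section{Rings of series attached to a curve}\label{ring}
This section fixes notation for some rings and proves a factorization lemma.

We put $K\ps{t}_0=W\ps{t}[1/p]$, and denote by $K\{t\}$ the ring of power series over $K$ convergent on $|t|<1$. Let $\cO_{\cE}$ be the $p$-adic completion of $W\ps{t}[1/t]$, and $\cE=\cO_{\cE}[1/p]$ the Amice ring.

\begin{lemma}[{see \cite[Lemma 2.1]{Ohk}}]\label{unit}
We have $K\{t\}^{\times}=K\ps{t}_0^{\times}$.
\end{lemma}
\begin{proof}
A unit $\sum a_it^i$ of $K\{t\}$ has no zero in $|t|<1$, so its Newton polygon gives $|a_i|\le|a_0|$ for all $i$.
\end{proof}

\begin{notation}
Let $X$ be a smooth connected curve over $k$, $\fX$ a smooth formal lift over $W$, and $U\subset X$ a dense affine open subset. Put $S=X\setminus U$, and let $\fU=\Spf A\subset\fX$ be the open formal subscheme supported on $U$. For $x\in S$, choose an affine open $\fV_x=\Spf B_x\subset\fX$ meeting $S$ exactly in $x$, and an \'etale coordinate $t_x\in B_x$ whose reduction vanishes exactly at $x$. Write $\fV_x\cap\fU=\Spf B'_x$, and let $\cE_x$ be the Amice ring in the variable $t_x$. Expansion in $t_x$ gives embeddings $B_x\subset W\ps{t_x}$ and $A\subset B'_x\subset\cO_{\cE_x}$.
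\end{notation}

\begin{lemma}\label{factorization}
\begin{enumerate}
\item[(i)] We have $B'_x\cap W\ps{t_x}=B_x$ and $B'_x+W\ps{t_x}=\cO_{\cE_x}$.
\item[(ii)] Any $g\in 1+pM_n(\cO_{\cE_x})$ is a product $g^+h$ with $g^+\in\GL_n(W\ps{t_x})$ and $h\in\GL_n(B'_x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The terms of the complex $0\to B_x\to B'_x\oplus W\ps{t_x}\to\cO_{\cE_x}\to 0$ are $p$-adically complete and $p$-torsion free. Since $B'_x/p=(B_x/p)[1/t_x]$, the complex is exact modulo $p$. Hence it is exact, which is Part (i).

For Part (ii), start with $g_1^+=h_1=1$, and suppose that $g=g_i^+(1+p^iz)h_i$ with $z\in M_n(\cO_{\cE_x})$. By Part (i), $z=z^++z'$ with $z^+\in M_n(W\ps{t_x})$ and $z'\in M_n(B'_x)$. Then $g_{i+1}^+=g_i^+(1+p^iz^+)$ and $h_{i+1}=(1+p^iz')h_i$ satisfy the same condition with $i+1$ in place of $i$. We pass to the limit.
\end{proof}

Let $\sigma:A\to A$ be a lift of the absolute Frobenius. It extends to $B'_x$. It further extends to $\cO_{\cE_x}$ by $\sum a_it_x^i\mapsto\sum\sigma(a_i)\sigma(t_x)^i$. Indeed, this series converges $t_x$-adically modulo each power of $p$ because $\sigma(t_x)\equiv t_x^p\bmod p$, and the two definitions agree on $B'_x$ because $t_x$ is an \'etale coordinate. The induced action of $\sigma$ on $1$-forms is divisible by $p$.

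\section{Convergent isocrystals and monodromy groups}\label{isocrystal}
In this section, we describe convergent isocrystals as modules with connection, and explain how to modify them at finitely many points of a curve.

Let $X$ be a smooth connected variety with a smooth formal lift $\fX$. A {\it $\nabla$-module} on $\fX$ is a coherent $\cO_{\fX}[1/p]$-module $M$ with an integrable connection. Over an affine open $\Spf B$, it is a finite projective $B[1/p]$-module, and hence a $K$-Banach space. We write $\Omega_B$ for the module of continuous $1$-forms over $W$. Given \'etale coordinates $t_1,\dots,t_d\in B$, put $\partial_i=\partial/\partial t_i$ and $D_i=\nabla(\partial_i)$. The category $\Isoc(X)$ is the full subcategory of those $\nabla$-modules which are {\it convergent}, meaning that $|D^{\alpha}s/\alpha!|\,\lambda^{|\alpha|}\to 0$ as $|\alpha|\to\infty$ for every section $s$ on such a chart and every $\lambda\in(0,1)$ (\cite[\S 2.2]{Ber}). It suffices to check this on the charts of one open cover. By the Banach--Steinhaus theorem and the usual estimates for $|\alpha!|$, the condition is equivalent to the following bound on spectral radii:
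\begin{equation}\label{spectral}
|D_i|_{\mathrm{sp}}\le|p|^{1/(p-1)}\qquad(i=1,\dots,d).
\end{equation}

\begin{lemma}\label{convergence}
A $\nabla$-module $M$ on $\fX$ is convergent in each of the following cases.
\begin{enumerate}
\item[(i)] The restriction of $M$ to a dense open formal subscheme is convergent.
\item[(ii)] $M$ is a successive extension of convergent $\nabla$-modules.
\item[(iii)] $\fX=\Spf A$, and for each $c\ge 0$, $M$ has a basis in which the connection matrix has entries in $p^c\Omega_A$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Spf B'\subset\Spf B$ is open and dense, then $B\to B'$ is isometric. Writing $M$ as a summand of a free module, we see that the spectral radius of $D_i$ over $B$ is at most that over $B'$. This gives Part (i). Part (ii) holds because the spectral radius of a block triangular operator is the maximum of those of its diagonal blocks.

For Part (iii), fix $m\ge 1$ and take a basis as in the statement with $|p|^c\le|m!|$. On a chart $\Spf B$, the operator $D_i$ preserves the $B$-span of this basis, and $D_i^m\equiv\partial_i^m\bmod p^c$. Since $\partial_i^m/m!$ preserves $B$, we obtain $|D_i|_{\mathrm{sp}}\le|m!|^{1/m}$. The spectral radius does not depend on the basis, so letting $m\to\infty$ gives (\ref{spectral}).
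\end{proof}

By a {\it tensor construction} on a vector space or an isocrystal $R$, we mean a finite direct sum of objects $R^{\otimes a}\otimes(R^{\vee})^{\otimes b}$. For $M\in\Isoc(X)$, the subobjects of a tensor construction on $M$ correspond to the $G(M)$-stable subspaces of its fibre at $u$. We use Chevalley's theorem in the following form (\cite[Proposition 3.1]{Del}): every closed subgroup of $\GL(R)$ is the stabilizer of a line in a tensor construction on $R$. Hence two closed subgroups which stabilize the same lines in all tensor constructions are equal.

In the rest of this section, $X$ is a curve and the notation is that of \S \ref{ring}.

\begin{lemma}\label{rank one}
If $P\in\Isoc(X)$ has rank one and $x\in S$, then $P\otimes K\ps{t_x}_0$ has a horizontal generator.
\end{lemma}
\begin{proof}
The ring $K\ps{t_x}_0$ is a principal ideal domain, so $P\otimes K\ps{t_x}_0$ has a generator $s$. Since $P$ is convergent, the Taylor series at $x$ gives a horizontal generator $fs$ of $P\otimes K\{t_x\}$. Then $f\in K\{t_x\}^{\times}$, and we apply Lemma \ref{unit}.
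\end{proof}

The next proposition is a form of the gluing of Beauville and Laszlo (\cite{BL}).

\begin{proposition}\label{gluing}
Let $(M,\nabla)\in\Isoc(X)$, and let $\cM$ be a locally free $\cO_{\fX}$-module with $M=\cM[1/p]$. Let $\nabla'$ be another convergent connection on $M|_U$. Suppose that, for each $x\in S$, we are given
$$g_x\in 1+p\,\End(\cM\otimes\cO_{\cE_x})\quad\text{such that}\quad\nabla\circ g_x=g_x\circ\nabla'.$$
Then $(M|_U,\nabla')$ extends to an object $M'\in\Isoc(X)$ such that $g_x(M'\otimes K\ps{t_x}_0)=M\otimes K\ps{t_x}_0$ for all $x\in S$. A section $s$ of $M'$ over $\fV_x\cap\fU$ extends to $\fV_x$ if and only if $g_xs\in M\otimes K\ps{t_x}_0$, and the same holds in every tensor construction.
\end{proposition}
\begin{proof}
We may shrink $\fV_x$ so that $\cM$ is free on it. Choose a basis, regard $g_x$ as a matrix, and write $g_x=g^+h$ as in Lemma \ref{factorization}. We extend the module $M|_U$ across $x$ by declaring the columns of $h^{-1}$ to be a basis over $\fV_x$. The map $g_x$ sends this basis to the columns of $g^+$, which form a basis of $M\otimes K\ps{t_x}_0$. The matrix of $\nabla'(d/dt_x)$ in the former basis is therefore the matrix of $\nabla(d/dt_x)$ in the latter. Hence its entries lie in
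$$B'_x[1/p]\cap K\ps{t_x}_0=B_x[1/p].$$
Doing this for each $x\in S$, we obtain a $\nabla$-module $M'$ on $\fX$, which is convergent by Part (i) of Lemma \ref{convergence}. The last assertion follows by applying the displayed equality to the coordinates of $s$.
\end{proof}

\section{Proof of Theorem \ref{main} (i)}\label{proof1}
\begin{notation}
Let $X$ be a smooth connected affine variety, and $\fX=\Spf A$ a smooth formal lift. Let $D\subset X$ be a prime divisor. Then $X\setminus D$ is affine; let $\Spf A'\subset\fX$ be the corresponding open formal subscheme. The maps $A\to A'$ and $\Omega_A\to\Omega_{A'}$ are injective modulo every power of $p$.
\end{notation}

We first produce a sequence of almost constant vectors with poles along $D$, each of which is obtained from the next one by an almost constant matrix without poles.

\begin{lemma}\label{sequence}
Put $q_n=p^{(n+2)^2}$ for $n\ge 0$. There exist $m\ge 1$, column vectors $\beta_n\in(A')^m$, and matrices $C_n\in M_m(A)$ such that
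$$\beta_n=C_n\beta_{n+1},\qquad d\beta_n\equiv 0\bmod q_n,\qquad dC_n\equiv 0\bmod q_n$$
for all $n\ge 0$, and such that the reduction of $\beta_0$ modulo $p$ has a pole along $D$.
\end{lemma}
\begin{proof}
Lift the ideal of $D$ to an invertible $A$-module $I$, and its inclusion into $A/p$ to a map $I\to A$. This map is injective and becomes an isomorphism over $A'$, since this is so modulo $p$. Hence we may regard $I$ and $I^{-1}$ as submodules of $A'$ with $I\cdot I^{-1}=A$. Choose $a_j\in I$ and $b_j\in I^{-1}$ such that $\sum_{j=1}^ma_jb_j=1$. Modulo $p$, every $a_j$ vanishes along $D$, so some $b_j$ has a pole along $D$. Put
$$\varepsilon_n=\sum_{j=1}^m(a_jb_j)^{q_n}\in 1+pA,\qquad \beta_n=(b_i^{q_n})_i,\qquad C_n=\bigl(\varepsilon_{n+1}^{-1}\,b_i^{q_n}a_j^{q_{n+1}}\bigr)_{i,j}.$$
The entries of $C_n$ lie in $A$ because $b_ia_j\in A$ and $q_n\le q_{n+1}$. The equality $\beta_n=C_n\beta_{n+1}$ holds by the definition of $\varepsilon_{n+1}$, and the congruences follow from $d(f^q)=qf^{q-1}df$.
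\end{proof}

\begin{proposition}\label{pole}
There exists $M\in\Isoc(X)$ having a horizontal section over $X\setminus D$ which does not extend to $X$.
\end{proposition}
\begin{proof}
With notation as in Lemma \ref{sequence}, we define $E_n\in M_{2m}(A)$ in $m\times m$ blocks by
$$E_n=\begin{pmatrix}C_n&-p^{n+1}\\ p^{n+1}&0\end{pmatrix},\qquad\text{so that}\qquad E_n^{-1}=p^{-2n-2}\begin{pmatrix}0&p^{n+1}\\ -p^{n+1}&C_n\end{pmatrix}.$$
Put $Y_0=1$, $Y_N=E_0\cdots E_{N-1}$, and $\Theta_N=dY_N\cdot Y_N^{-1}$.

We first construct $M$. We have $\Theta_{n+1}-\Theta_n=Y_n\cdot dE_n\cdot Y_{n+1}^{-1}$. Hence, for $n\ge N$,
\begin{equation}\label{estimate}
Y_N^{-1}(\Theta_{n+1}-\Theta_n)Y_N=E_N\cdots E_{n-1}\cdot dE_n\cdot E_n^{-1}\cdots E_N^{-1}\in p^{n+2}M_{2m}(\Omega_A).
\end{equation}
Indeed, $dE_n$ is divisible by $p^{(n+2)^2}$, while the inverses contribute a denominator dividing $p^{(n+1)(n+2)}$. By (\ref{estimate}) with $N=0$, the $\Theta_n$ converge to some $\Theta\in p^2M_{2m}(\Omega_A)$. Let $M$ be $A[1/p]^{2m}$ with the connection $\nabla=d-\Theta$. It is integrable, because the identities $d\Theta_N=\Theta_N\wedge\Theta_N$ pass to the limit. In the basis formed by the columns of $Y_N$, the connection matrix is $Y_N^{-1}(\Theta_N-\Theta)Y_N$, which is divisible by $p^{N+2}$ by (\ref{estimate}). Hence $M$ is convergent by Part (iii) of Lemma \ref{convergence}.

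We next construct the section. Since $C_N\beta_{N+1}=\beta_N$, the vectors
$$v_N=Y_N\begin{pmatrix}\beta_N\\0\end{pmatrix}\in(A')^{2m}\qquad\text{satisfy}\qquad v_{N+1}-v_N=p^{N+1}Y_N\begin{pmatrix}0\\ \beta_{N+1}\end{pmatrix}.$$
Therefore they converge to some $v\in(A')^{2m}$ with $v\equiv v_0\bmod p$. Moreover,
$$dv_N-\Theta_Nv_N=Y_N\begin{pmatrix}d\beta_N\\0\end{pmatrix}\equiv 0\bmod q_N,$$
so that $\nabla v=0$. The reduction of $v$ has a pole along $D$, and $A'\cap A[1/p]=A$. Hence $v\notin M$.
\end{proof}

\begin{thm}[{Theorem \ref{main} (i)}]
The functor $\Isoc(X)\to\Isoc(U)$ is fully faithful if and only if $X\setminus U$ has codimension at least $2$.
\end{thm}
\begin{proof}
If $X\setminus U$ contains a prime divisor $D$, then the section in Proposition \ref{pole} restricts to a morphism from the unit object to $M|_U$ which does not extend to $X$. Otherwise, $\Gamma(U,\cO_{\fX}/p^n)=A/p^n$ for all $n$, by the normality of $X$ and induction on $n$. Hence $\Gamma(U,\cO_{\fX}[1/p])=A[1/p]$. It follows that every section over $U$ of a finite projective $A[1/p]$-module extends uniquely to $X$. We apply this to $M_1^{\vee}\otimes M_2$ for $M_1,M_2\in\Isoc(X)$; the extension of a horizontal section is horizontal.
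\end{proof}

\begin{corollary}\label{line}
Let $X=\mathbb{A}^1_k$ and $U=X\setminus\{0\}$. There exists $M\in\Isoc(X)$ of rank $2$ such that $G(M)=\SL_2$ and $G(M|_U)\cong\Ga$. Moreover, $M$ comes from a crystal, and $M\otimes\cE$ has a horizontal section which does not lie in $M\otimes K\ps{t}_0$.
\end{corollary}
\begin{proof}
In the construction above, take $m=1$, $a_1=t$, and $b_1=t^{-1}$, so that $C_n=t^{q_{n+1}-q_n}$. Since $\Theta\equiv 0\bmod p$, the lattice $A^2$ is a crystal. The first coordinate of $v$ is congruent to $t^{-q_0}$ modulo $p$, which gives the last assertion.

We claim that $M\otimes K\ps{t}_0$ is not an extension of two trivial differential modules of rank one. Otherwise, it has a basis $e_1,e_2$ with $\nabla e_1=0$ and $\nabla e_2=fe_1\,dt$ for some $f\in K\ps{t}_0$. Write $v=c_1e_1+c_2e_2$ with $c_i\in\cE$. Then $c_2\in K$ and $dc_1/dt=-c_2f$, so $c_1$ involves no negative power of $t$. This contradicts $v\notin M\otimes K\ps{t}_0$. By the claim and Lemma \ref{rank one}, $M$ is irreducible.

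Since $\det E_n$ is constant, $\Theta$ has trace $0$, and $G(M)\subset\SL_2$. The group $G(M|_U)$ fixes the fibre of $v$, so it is trivial or isomorphic to $\Ga$. Suppose that it is trivial. Then $dZ=\Theta Z$ for some $Z\in\GL_2(A'[1/p])$. By this equation, the matrices $T_i=(1/i!)(d^iZ/dt^i)Z^{-1}$ have entries in $A[1/p]$. They are bounded, because $(1/i!)\,d^i/dt^i$ preserves $A'$. Hence the formal solution $\sum_iT_i(0)t^i$, whose determinant is $1$, trivializes $M\otimes K\ps{t}_0$, contrary to the claim. Thus $G(M|_U)\cong\Ga$. The unique line stable under this group is not stable under $G(M)$. So $G(M)$ contains two distinct conjugates of $\Ga$ over an algebraic closure of $K$, and $G(M)=\SL_2$.
\end{proof}

\begin{remark}
The product $E_0E_1\cdots$ is modelled on the infinite products which arise from iterated Frobenius antecedents (\cite{Chr}). Lemma \ref{sequence} and Proposition \ref{pole} hold, with the same proofs, over any perfect field. In particular, the example in Corollary \ref{line} is defined over $\mathbb{Z}_p$.
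\end{remark}

\section{Proof of Theorem \ref{main} (ii)}\label{proof2}
We begin by choosing the curve and the $F$-isocrystal to be modified.

\begin{lemma}\label{curve}
For each $r\ge 1$, there exist a smooth connected projective curve $X$ over $k$ and a $p$-divisible group $\cG$ over $X$ of height $2$ and dimension $1$ with the following properties.
\begin{enumerate}
\item[(i)] The set $S$ of points with supersingular fibre is finite, and $\#S\ge r$.
\item[(ii)] The determinant of the Dieudonn\'e isocrystal of $\cG$ is trivial in $\Isoc(X)$.
\item[(iii)] Over $X\setminus S$, the \'etale quotient of $\cG[p]$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the Shimura curve attached to an indefinite quaternion division algebra over $\mathbb{Q}$ split at $p$, with a fine level structure prime to $p$. Its reduction modulo $p$ is smooth and projective, and the $p$-divisible group of the universal abelian surface is $\cG^2$, where $\cG$ has height $2$ and dimension $1$. The supersingular locus is finite and non-empty (see \cite{Buz}). Let $X$ be a connected component over $k$ meeting this locus.

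The pair $(X,\cG)$ is defined over a finite field. Over that field, the determinant of the Dieudonn\'e $F$-isocrystal is unit-root up to a Tate twist, and so corresponds to a $p$-adic character of the fundamental group (\cite[\S 3]{Notes}). By class field theory, this character has finite order on $\pi_1(X)$. Hence (ii) holds after a finite \'etale cover. We obtain (iii) by normalizing $X$ in a finite \'etale cover of $X\setminus S$. Finally, choose a prime $\ell\ge r$ different from $p$, and a rational function which is a unit at the points of $S$ and has a simple zero somewhere. Adjoining its $\ell$-th root multiplies $\#S$ by $\ell$ and preserves (ii) and (iii).
\end{proof}

\begin{notation}
Fix $r,X,\cG,S$ as in Lemma \ref{curve}, put $U=X\setminus S$, and use the notation of \S \ref{ring}. Let $V\in\Isoc(X)$ be the contravariant Dieudonn\'e isocrystal of $\cG$, and fix a horizontal trivialization of $\det V$. The \'etale quotient of $\cG|_U$ gives the unit-root subobject $L=\Lambda[1/p]\subset V|_U$. Here $\Lambda$ is an invertible $A$-module with a connection and a $\sigma$-linear horizontal map $\varphi$ whose linearization is bijective. By Part (iii) of Lemma \ref{curve}, $\Lambda/p$ has a generator fixed by $\varphi$. We write $L^j=L^{\otimes j}$ for $j\in\mathbb{Z}$, and $H^1(L^j)=(L^j\otimes\Omega_A)/\nabla(L^j)$.

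The quotient $V|_U/L$ is $L^{-1}$ as an isocrystal. We fix a splitting $V|_U=L\oplus L^{-1}$ of $A[1/p]$-modules. The connection of $V|_U$ is then $\nabla_0+\kappa$, where $\nabla_0$ is the direct sum connection and $\kappa\in\mathrm{Hom}(L^{-1},L)\otimes\Omega_A=L^2\otimes\Omega_A$.
\end{notation}

We use de Jong's theorem that the pullback functor from $F$-isocrystals over $k\ps{t}$ to $F$-isocrystals over $k(\!(t)\!)$ is fully faithful (\cite[Theorem 1.1]{dJ}). Part (i) of the following lemma is essentially Igusa's theorem.

\begin{lemma}\label{local}
Let $x\in S$.
\begin{enumerate}
\item[(i)] For $j\neq 0$, the module $L^j\otimes\cE_x$ has no non-zero horizontal section.
\item[(ii)] We have $\kappa\notin\nabla(L^2\otimes\cE_x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For Part (i), we may assume that $j>0$ by duality. Let $s\neq 0$ be horizontal. Then $\varphi(s)=cs$ with $c\in K$, and $|c|=1$ as $L^j$ is unit-root. Since $k$ is algebraically closed, we may rescale $s$ so that $c=1$. Then $s$ is a morphism of $F$-isocrystals over $k(\!(t_x)\!)$ from the unit object to $V^{\otimes j}$. By de Jong's theorem, it extends over $k\ps{t_x}$. A non-zero horizontal section does not vanish at $x$, so $0$ is a slope of $V_x^{\otimes j}$. But all these slopes are equal to $j/2$.

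If Part (ii) fails, then there is a horizontal projector from $V\otimes\cE_x$ onto $L\otimes\cE_x$. It is unique by Part (i) with $j=2$, and hence commutes with Frobenius. By de Jong's theorem, it extends over $k\ps{t_x}$. Then $V_x$ has a sub-$F$-isocrystal of rank one, which is impossible because $V_x$ has slope $1/2$.
\end{proof}

\begin{dfn}
A form $\eta\in L^w\otimes\Omega_A$ is {\it locally exact} if $\eta\in\nabla(L^w\otimes\cE_x)$ for every $x\in S$.
\end{dfn}

The following proposition supplies the terms to be added to the connection. Its proof is the Artin--Schreier computation of the compactly supported \'etale cohomology of the local system attached to $L^w$.

\begin{proposition}\label{forms}
For each $w>0$, there exist $\#S-1$ locally exact forms in $L^w\otimes\Omega_A$ whose classes in $H^1(L^w)$ are linearly independent over $K$.
\end{proposition}
\begin{proof}
Put $N=\Lambda^{\otimes w}$ and $\widehat N=\bigoplus_{x\in S}N\otimes\cO_{\cE_x}$. The diagonal map $N\to\widehat N$ is injective modulo $p$, so $Q=\widehat N/N$ is $p$-torsion free and $p$-adically complete. A $\varphi$-fixed generator of $N/p$ gives an identification
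$$Q/p=\Bigl(\bigoplus_{x\in S}k(\!(t_x)\!)\Bigr)\Big/\,\Gamma(U,\cO_X),$$
under which $\varphi$ is induced by the $p$-th power map.

We claim that $\varphi-1$ is surjective on $Q/p$. It is surjective on $\bigoplus_xt_xk\ps{t_x}$, and hence on the image of this group in $Q/p$. The quotient of $Q/p$ by that image is $H^1(X,\cO_X(-S))$. This is a finite-dimensional vector space over the algebraically closed field $k$, on which $\varphi$ is $p$-linear. So $\varphi-1$ is surjective on it too, and the claim follows.

Consequently, every $\varphi$-fixed element of $Q/p$ lifts to a $\varphi$-fixed element of $Q$. Indeed, if $(\varphi-1)y=p^iz$ with $i\ge 1$, choose $z'$ with $(\varphi-1)z'\equiv z\bmod p$, replace $y$ by $y-p^iz'$, and repeat. For $x\in S$, let $\delta_x\in\widehat N/p$ have component $1$ at $x$ and $0$ elsewhere. It is fixed by $\varphi$. We thus obtain $y^{(x)}\in\widehat N$, having the same image in $Q/p$ as $\delta_x$, such that $a^{(x)}=(\varphi-1)y^{(x)}$ lies in $N$. Now $(\varphi-1)\nabla y^{(x)}=\nabla a^{(x)}$, and $\varphi$ is divisible by $p$ on $1$-forms. Hence
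$$\nabla y^{(x)}=-\sum_{i\ge 0}\varphi^i(\nabla a^{(x)})\in N\otimes\Omega_A,$$
and this form is locally exact.

Fix $x_0\in S$. The $\delta_x$ for $x\neq x_0$ are linearly independent in $Q/p$, because a function on $U$ whose expansion at $x_0$ vanishes is zero. Hence the $y^{(x)}$ for $x\neq x_0$ are linearly independent in $Q[1/p]$. Suppose that $\sum_{x\neq x_0}c_x\nabla y^{(x)}=\nabla s$ with $c_x\in K$ and $s\in L^w$. By Part (i) of Lemma \ref{local}, we have $\sum_{x\neq x_0}c_xy^{(x)}=s$. Therefore all $c_x$ vanish.
\end{proof}

Let $R$ be a finite-dimensional representation of $\SL_2$ over $K$, and $R=\bigoplus_jR_j$ its weight decomposition under the diagonal torus. An endomorphism $z$ of $R$ has {\it weight} $w$ if $z(R_j)\subset R_{j+w}$ for all $j$. Let $e,h,f\in\End(R)$ be the images of the standard basis of $\mathfrak{sl}_2$; they have weights $2,0,-2$.

\begin{dfn}
A {\it commuting system} on $R$ is a sequence $z_1,\dots,z_r$ of linearly independent, pairwise commuting endomorphisms of $R$, such that $z_1=e$ and each $z_i$ has a weight $w_i>0$. We attach to it the vector group $Z=\exp(\sum_iKz_i)$ and two subgroups $H_z\subset G_z$ of $\GL(R)$. The group $H_z$ is the product of $Z$ and the image of the diagonal torus, so that $H_z\cong\Gm\ltimes\Ga^r$. The group $G_z$ is the closed subgroup generated by $Z$ and the image of $\SL_2$.
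\end{dfn}

\begin{thm}\label{realization}
For any commuting system $z_1,\dots,z_r$ on $R$, there exist $M'\in\Isoc(X)$ and an isomorphism $M'_u\cong R$ under which $G(M')=G_z$ and $G(M'|_U)=H_z$.
\end{thm}
\begin{proof}
{\it Construction of $M'$.} We view $V$, with the trivialization of its determinant, as an $\SL_2$-bundle with connection. Let $M\in\Isoc(X)$ be the bundle associated to $R$. Explicitly, if $R=\bigoplus_a\Sym^{m_a}(K^2)$, then $M=\bigoplus_a\Sym^{m_a}V$. The Dieudonn\'e crystal of $\cG$ provides a locally free lattice $\cM$ in $M$. The splitting of $V|_U$ gives
$$M|_U=\bigoplus_jR_j\otimes L^j,\qquad\nabla=\nabla_0+e\otimes\kappa.$$
For a section $y$ of $L^{w_i}$, we regard $z_i\otimes y$ as an endomorphism of this module. All these endomorphisms commute with each other. Since $[e,z_i]=0$, the covariant derivative of $z_i\otimes y$ is $z_i\otimes\nabla y$.

Put $\eta_1=\kappa$. As $\#S\ge r$, Proposition \ref{forms} and Part (ii) of Lemma \ref{local} allow us to choose locally exact forms $\eta_i\in L^{w_i}\otimes\Omega_A$ for $i=2,\dots,r$ such that
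\begin{equation}\label{independent}
\text{for each $w$, the $\eta_i$ with $1\le i\le r$ and $w_i=w$ are linearly independent in $H^1(L^w)$.}
\end{equation}
For $i\ge 2$ and $x\in S$, write $\eta_i=\nabla y_{i,x}$ with $y_{i,x}\in L^{w_i}\otimes\cE_x$. We define
$$\nabla'=\nabla+\sum_{i=2}^rz_i\otimes\eta_i,\qquad g_x=\exp\Bigl(\sum_{i=2}^rz_i\otimes y_{i,x}\Bigr).$$
The exponential is a finite sum, because the $w_i$ are positive. By the commutativity noted above, $\nabla\circ g_x=g_x\circ\nabla'$. After multiplying $\eta_i$ and $y_{i,x}$ for $i\ge 2$ by a large power of $p$, we have $g_x\in 1+p\,\End(\cM\otimes\cO_{\cE_x})$. The submodules $\bigoplus_{j\ge j_0}R_j\otimes L^j$ are stable under $\nabla'$, so $\nabla'$ is convergent by Part (ii) of Lemma \ref{convergence}. Proposition \ref{gluing} now extends $(M|_U,\nabla')$ to an object $M'\in\Isoc(X)$.

\medskip
{\it The group $G(M'|_U)$.} Let $\Gamma=\Gm\ltimes\Ga^r$, where $\Gm$ acts on the $i$-th factor with weight $w_i$. A representation of $\Gamma$ is a graded vector space $R'$ with commuting endomorphisms $z'_1,\dots,z'_r$ of degrees $w_1,\dots,w_r$. The formula
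$$\Xi(R')=\Bigl(\bigoplus_jR'_j\otimes L^j,\ \nabla_0+\sum_{i=1}^rz'_i\otimes\eta_i\Bigr)$$
defines an exact tensor functor from representations of $\Gamma$ to $\Isoc(U)$. Choose a $W$-point of $\fU$ lifting $u$, and a basis of the fibre of $L$ at that point. This identifies the fibre of $\Xi(R')$ with $R'$, compatibly with tensor products. Hence $\Xi$ is induced by a homomorphism from the Tannaka group of $\Isoc(U)$ to $\Gamma$; let $\Gamma'$ be its image. We have $M'|_U=\Xi(R)$, and the image of $\Gamma$ in $\GL(R)$ is $H_z$. So it suffices to prove that $\Gamma'=\Gamma$.

No $L^j$ with $j\neq 0$ is trivial, by Lemma \ref{local}. Hence $\Gamma'\to\Gm$ is surjective. The group $\Gamma'\cap\Ga^r$ is a linear subspace of $\Ga^r$ normalized by $\Gamma'$, and is therefore graded. Suppose that it is a proper subspace. Then it is killed by a non-zero linear form $(c_1,\dots,c_r)$ which is supported on the indices $i$ with $w_i=w$, for a single $w$. Let $R'$ have a basis $v_0,v_w$ of degrees $0,w$, with $z'_iv_0=c_iv_w$ and $z'_iv_w=0$. The group $\Gamma'$ acts on $R'$ through $\Gamma'/(\Gamma'\cap\Ga^r)\cong\Gm$, and hence semisimply. Therefore the extension
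$$0\to L^w\to\Xi(R')\to L^0\to 0$$
splits. Its class in $H^1(L^w)$ is that of $\sum_ic_i\eta_i$, contrary to (\ref{independent}). Hence $\Gamma'=\Gamma$ and $G(M'|_U)=H_z$.

\medskip
{\it The group $G(M')$.} Let $\widetilde R$ be a tensor construction on $R$, and let $\widetilde M,\widetilde M'$ be the same construction on $M,M'$. The $z_i$ act on $\widetilde R$ through the Lie algebra of $\GL(R)$, and $\widetilde M'|_U=\Xi(\widetilde R)$. By Chevalley's theorem, it suffices to prove that a line $K\tau\subset\widetilde R$ is stable under $G(M')$ if and only if it is stable under $G_z$.

Assume that $K\tau$ is stable under $G(M')$. Then it is the fibre of a subobject $P\subset\widetilde M'$ of rank one on $X$. Since $H_z\subset G(M')$, the vector $\tau$ has some weight $j$ and is killed by all $z_i$. Hence $P|_U=\Xi(K\tau)\cong L^j$. By Lemma \ref{rank one}, $L^j\otimes\cE_x$ has a non-zero horizontal section for $x\in S$. So $j=0$ by Lemma \ref{local}. A vector of weight $0$ killed by $e$ is fixed by $\SL_2$. Thus $\tau$ is fixed by $\SL_2$ and by $Z$, and hence by $G_z$.

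Conversely, assume that $K\tau$ is stable under $G_z$. As $G_z$ is generated by unipotent subgroups, it fixes $\tau$. Hence $\tau\in\widetilde R_0$, and $\tau$ is killed by all $z_i$. So the section $\tau\otimes 1$ over $U$ is horizontal for $\nabla'$ and is fixed by every $g_x$. Since $\tau$ is fixed by $\SL_2$, this section extends to a section of the associated bundle $\widetilde M$ on all of $\fX$. Therefore $g_x(\tau\otimes 1)=\tau\otimes 1$ lies in $\widetilde M\otimes K\ps{t_x}_0$. By Proposition \ref{gluing}, $\tau\otimes 1$ extends to a horizontal section of $\widetilde M'$ on $X$. Hence $G(M')$ fixes $\tau$.
\end{proof}

\begin{remark}
Chevalley's theorem is used in a similar way in \cite{DA}. The combination of a reduction to rank one with Lemma \ref{unit} and an intersection of rings is used in \cite[\S 4]{Ohk} to descend a differential submodule to $K\ps{t}_0$. The last step of the proof shows that $H_z$ and $G_z$ fix the same tensors; such subgroups are the epimorphic subgroups studied by Bien and Borel (\cite{BB}), who also constructed solvable ones of small dimension.
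\end{remark}

\begin{thm}[{Theorem \ref{main} (ii)}]
Let $G$ be a connected split semisimple group over $K$ of rank $r\ge 2$. Then there exists a semisimple $M\in\Isoc(X)$ such that $G(M)\cong G$ and $G(M|_U)\cong\Gm\ltimes\Ga^r$.
\end{thm}
\begin{proof}
Choose a faithful representation $G\subset\GL(R)$, and a principal $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak{g}=\mathrm{Lie}\,G$. The triple integrates to a homomorphism $\SL_2\to G$. By a theorem of Kostant (\cite{Kos}), the centralizer $\mathfrak{g}^e$ of $e$ is commutative of dimension $r$, and the weights of $h$ on it are positive. Hence $\mathfrak{g}^e$ has a basis $z_1=e,z_2,\dots,z_r$ which is a commuting system on $R$. We have $G_z\subset G$. Since $\mathfrak{g}^e$ is the span of the highest weight vectors, it generates $\mathfrak{g}$ as an $\mathfrak{sl}_2$-module. Hence $G_z=G$, and we apply Theorem \ref{realization}. The resulting isocrystal is semisimple because $G$ is reductive.
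\end{proof}

\begin{corollary}\label{three}
Take $r=2$. For every $n\ge 3$, there exists an irreducible $M\in\Isoc(X)$ of rank $n$ such that $G(M)=\SL_n$ and $G(M|_U)$ is solvable of dimension $3$.
\end{corollary}
\begin{proof}
Take $R=\Sym^{n-1}(K^2)$, $z_1=e$, and $z_2=e^2$. The Lie algebra of $G_z$ contains $[e^2,f]=he+eh$, and we have $[he+eh,e^j]=4je^{j+1}$. So it contains $e,e^2,\dots,e^{n-1}$, which span the centralizer of $e$ in $\mathfrak{sl}_n$. As in the preceding proof, $G_z=\SL_n$.
\end{proof}

\begin{corollary}\label{minimal}
There exist pairwise non-isomorphic irreducible objects $V_1,\dots,V_r\in\Isoc(X)$ of rank $2$, with $V_1=V$, such that each $V_i|_U$ is an extension of $L^{-1}$ by $L$.
\end{corollary}
\begin{proof}
Take $R=(K^2)^{\oplus r}$ and $z_1=e$. For $i\ge 2$, let $z_i$ act as $e$ on the $i$-th summand and as $0$ on the others. Then $G_z=\SL_2^r$. In the proof of Theorem \ref{realization}, both $\nabla'$ and the $g_x$ respect the decomposition $M=V^{\oplus r}$, and they leave the first summand unchanged. Hence $M'=V_1\oplus\dots\oplus V_r$ with $V_1=V$, and the connection of $V_i|_U$ for $i\ge 2$ is $\nabla_0+\kappa+\eta_i$. The $V_i$ correspond to the standard representations of the $r$ factors of $\SL_2^r$, which are irreducible and pairwise non-isomorphic.
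\end{proof}

\begin{remark}
For $i\ge 2$, the isocrystal $V_i$ has no $F^n$-structure for any $n$. Otherwise, Part (ii) of Theorem \ref{known}, applied to $V\oplus V_i$ on a smaller open subset, would give a torus of dimension $2$ in $G((V\oplus V_i)|_U)$. Hence the minimal slope theorem fails as soon as one of the two isocrystals lacks a Frobenius structure. This cannot be detected at the points of $S$, since $V_i\otimes K\ps{t_x}_0\cong V\otimes K\ps{t_x}_0$ for every $x\in S$.
\end{remark}

\begin{thebibliography}{Ked22}
\bibitem[Abe11]{Abe} T. Abe, Some notes on Tsuzuki's full faithfulness conjecture, Int. Math. Res. Not. IMRN (2011), no. 16.
\bibitem[BL95]{BL} A. Beauville and Y. Laszlo, Un lemme de descente, C. R. Acad. Sci. Paris S\'er. I Math. 320 (1995), 335--340.
\bibitem[Ber96]{Ber} P. Berthelot, Cohomologie rigide et cohomologie rigide \`a supports propres, premi\`ere partie, Pr\'epublication IRMAR 96-03, 1996.
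\bibitem[BB92]{BB} F. Bien and A. Borel, Sous-groupes \'epimorphiques des groupes lin\'eaires alg\'ebriques I, C. R. Acad. Sci. Paris S\'er. I Math. 315 (1992), 649--653.
\bibitem[Buz97]{Buz} K. Buzzard, Integral models of certain Shimura curves, Duke Math. J. 87 (1997), 591--612.
\bibitem[Car09]{Car} D. Caro, Pleine fid\'elit\'e sans structure de Frobenius et isocristaux partiellement surconvergents, arXiv:0905.2210.
\bibitem[Chr81]{Chr} G. Christol, Syst\`emes diff\'erentiels lin\'eaires $p$-adiques, structure de Frobenius faible, Bull. Soc. Math. France 109 (1981), 83--122.
\bibitem[Cre92]{Cre} R. Crew, $F$-isocrystals and their monodromy groups, Ann. Sci. \'Ecole Norm. Sup. (4) 25 (1992), 429--464.
\bibitem[DA23]{DA} M. D'Addezio, Parabolicity conjecture of $F$-isocrystals, Ann. of Math. (2) 198 (2023), 619--656.
\bibitem[DA26]{DA2} M. D'Addezio, Crystals and the parabolicity conjecture, arXiv:2610.15521.
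\bibitem[dJ98]{dJ} A. J. de Jong, Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic, Invent. Math. 134 (1998), 301--333.
\bibitem[Del82]{Del} P. Deligne, Hodge cycles on abelian varieties, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982.
\bibitem[Ked04]{KedF} K. S. Kedlaya, Full faithfulness for overconvergent $F$-isocrystals, in: Geometric aspects of Dwork theory, de Gruyter, 2004, 819--835.
\bibitem[Ked07]{KedI} K. S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, I: Unipotence and logarithmic extensions, Compos. Math. 143 (2007), 1164--1212.
\bibitem[Ked08]{KedII} K. S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, II: A valuation-theoretic approach, Compos. Math. 144 (2008), 657--672.
\bibitem[Ked22]{Notes} K. S. Kedlaya, Notes on isocrystals, J. Number Theory 237 (2022), 353--394.
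\bibitem[Kos59]{Kos} B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, Amer. J. Math. 81 (1959), 973--1032.
\bibitem[LZ26]{LZ} A. Langer and L. Zhang, Isocrystals on unibranch varieties and open immersions, arXiv:2608.26393.
\bibitem[Ohk24]{Ohk} S. Ohkubo, New cases of Dwork's conjecture on asymptotic behaviors of solutions of $p$-adic differential equations without solvability, arXiv:2411.16562.
\bibitem[Tsu02]{Tsu} N. Tsuzuki, Morphisms of $F$-isocrystals and the finite monodromy theorem for unit-root $F$-isocrystals, Duke Math. J. 111 (2002), 385--418.
\bibitem[Tsu23]{Tsu2} N. Tsuzuki, Minimal slope conjecture of $F$-isocrystals, Invent. Math. 231 (2023), 39--109.
\end{thebibliography}

\end{document}
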